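\documentclass{elsart}
\usepackage{amsmath, amssymb, latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\eps}{\varepsilon}

\newenvironment{proof}[1][Proof]{\normalfont\upshape\trivlist
\item[\hskip\labelsep{\itshape#1.}\ignorespaces]}{\qed\endtrivlist}

\begin{document}
\begin{frontmatter}

\title{On the converse of Kato's theorem on Trotter's product formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when Trotter's product formula for two semigroups on a Hilbert space converges in
every relative position of the semigroups. For two unbounded generators this happens if and only if
both are associated with closed sectorial forms, so Kato's theorem has a full converse. The convergence
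takes place in operator norm if and only if, moreover, one generator has compact resolvent. The
obstruction is not specific to Trotter's formula: outside Kato's class, no consistent sequence of
continuous approximations converges in every position. We also prove a similarity result: any two
unbounded generators can be made to cancel on a dense subspace by an almost unitary similarity, in
such a way that the Trotter products are unbounded.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec1}

Let $H$ be a separable, infinite-dimensional, complex Hilbert space, and let $S(t)=e^{tA}$ be a
$C_0$-semigroup on $H$. A second semigroup is allowed to be degenerate: $T(t)=e^{tB}P$, where
$P\in\LL(H)$ is a projection and $B$ generates a $C_0$-semigroup on $PH$. We study the limit
\begin{equation}\label{pro}
\lim_{n\to\infty}\bigl(S(t/n)\,T(t/n)\bigr)^n .
\end{equation}
For $P=I$ this is the formula of Trotter \cite{Tr}, and for $B=0$ it is the formula for projections
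studied in \cite{AU,MS,Ma}.

Trotter's theorem requires a range condition on $A+B$, and hence information on how the two
domains are situated. There are three well-known results which need no such information. We say that $T$ is
\emph{associated with a closed form} if $P$ is orthogonal and $-B$ is associated with a densely
defined, closed, sectorial form on $PH$ (the vertex of the sector is arbitrary).

\begin{theorem}\label{thm1}
(a) If $P=I$ and one of $A$, $B$ is bounded, then \eqref{pro} converges strongly.

(b) If $S$ and $T$ are associated with closed forms, then \eqref{pro} converges strongly, locally
uniformly in $t>0$ and in either order of the factors, to the degenerate semigroup associated with the
sum of the forms.

(c) If in (b) we have $P=I$ and one of $A$, $B$ has compact resolvent, then \eqref{pro} converges in
operator norm.
\end{theorem}

Part (a) is classical (see \cite{EN}, Section III.5). Part (b) is Kato's theorem, with the Addendum due
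to Simon \cite{Ka2}; see also \cite{MS}. For (c) see \cite{NZ,CZ}.

The hypotheses of Theorem \ref{thm1} concern each semigroup separately. They are unaffected if $T$ is
replaced by
$$T_V(t):=VT(t)V^{-1},$$
where $V$ is invertible in (a), and unitary in (b) and (c). We ask whether there are any further
theorems of this kind.

The known negative results are obtained by constructing one or both of the semigroups. Chernoff
\cite{Ch} found, for each unbounded self-adjoint operator, a second one such that the formula for the
two unitary groups fails. K\"uhnemund and Wacker \cite{KW} gave an example in which the closure of $A+B$
is a generator and \eqref{pro} fails, and Tamura \cite{Ta} showed that the convergence in (b) need not
hold in norm. The conjecture of \cite{AU}, that \eqref{pro} converges for all contraction semigroups
and orthogonal projections, was disproved in \cite{MS}. The closest result is that of Matolcsi
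\cite{Ma}: $(S(t/n)P)^n$ converges for all orthogonal projections $P$ if and only if $S$ is associated
with a closed form, and for all bounded projections if and only if $A$ is bounded.

In this paper \emph{both} semigroups are prescribed, and only their relative position varies. Call $T$
\emph{of unbounded type} if $P\ne0$, and either $B$ is unbounded or $\dim\ker P=\infty$. Suppose that $A$
is unbounded and $T$ is of unbounded type. Our main result, Theorem \ref{thm4}, states that \eqref{pro}
converges for $S$ and $T_U$ for every unitary $U$ only in the situation of Theorem \ref{thm1}(b), and
converges in norm for every $U$ only if, in addition, one generator has compact resolvent. It also states
that nothing is gained by replacing \eqref{pro} with another limiting procedure, such as products of
resolvents, Ces\`aro means or sums of Yosida approximants. Thus closed forms are necessary for adding
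two unbounded generators in all positions by any continuous, consistent approximation.

The converse of Theorem \ref{thm1}(a) is given by an auxiliary result, Theorem \ref{thm2}. It shows that
the stability assumption in Trotter's theorem can fail, with the sum as regular as one likes, in the
similarity orbit of every pair of unbounded generators.

Two ideas are borrowed. The device of changing a value $(Au,u)$ by adding a very short vector to $u$ is
from \cite{Ma}. The use of unitary conjugation to move the domain of an unbounded operator goes back to
von Neumann \cite{vN}. The new step is to produce, arbitrarily close to a given position, an \emph{exact}
eigenvector of the sum or of the Trotter product.

\section{Main Result}\label{sec2}

For $\eps\ge0$ let $\VV_\eps$ be the set of invertible $V\in\LL(H)$ with
$\|V\|,\|V^{-1}\|\le1+\eps$. In particular, $\UU:=\VV_0$ is the unitary group. If $(g_i)$ is dense in the
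unit ball of $H$, then
$$\rho(V,W):=\sum_i2^{-i}\bigl(\|(V-W)g_i\|+\|(V^{-1}-W^{-1})g_i\|\bigr)$$
is a complete metric on $\VV_\eps$. Convergence in it means strong convergence of the operators and of
their inverses. The operators
$$\Pi_n(V):=\bigl(S(1/n)\,T_V(1/n)\bigr)^n$$
depend strongly continuously on $V\in\VV_\eps$. Note that
\begin{equation}\label{eig}
T_V(1/n)S(1/n)u=\mu u\quad\Longrightarrow\quad \Pi_n(V)S(1/n)u=\mu^nS(1/n)u .
\end{equation}
Also, the graph of a closed operator $L$ is weakly closed, and therefore
\begin{equation}\label{weak}
y_k\to0,\quad\|Ly_k\|=1\quad\Longrightarrow\quad Ly_k\to0\ \text{ weakly}.
\end{equation}

All our changes of position come from the following lemma.

\begin{lemma}\label{lem1}
Let $e_1,\dots,e_r$ be linearly independent $(r\ge0)$. Let $p_{k,j}\to e_j$ and $q_{k,j}\to e_j$ for
$1\le j\le r$, and let $p_{k,0}$, $q_{k,0}$ be unit vectors tending weakly to $0$. Then for large $k$
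there are invertible operators $W_k$ such that
$$W_kp_{k,j}=q_{k,j}\quad(0\le j\le r),\qquad\|W_k^{\pm1}\|\to1,\qquad W_k^{\pm1}\to I\ \text{ strongly}.$$
If the systems $(p_{k,j})_j$ and $(q_{k,j})_j$ have the same Gram matrix for each $k$, then $W_k$ can be
chosen unitary. The same holds if the vectors with index $0$ are omitted.
\end{lemma}

\begin{proof}
Extend $e_1,\dots,e_r$ to a linearly independent sequence with dense span. Fix $N\ge r$, and put
$p_{k,j}=q_{k,j}=e_j$ for $r<j\le N$. The Gram matrices of the two enlarged systems converge to the same
invertible matrix. For large $k$, orthonormalize both systems in the order $0,1,\dots,N$, and let $Z_k$ be
a unitary operator carrying the first orthonormal system to the second.

The Gram--Schmidt coefficients depend continuously on the Gram matrix, so
$\|Z_kp_{k,j}-q_{k,j}\|\to0$ for $j\le N$. If the original Gram matrices agree, then
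$Z_kp_{k,j}=q_{k,j}$ for $j\le r$, and we put $W_k=Z_k$. In general, these equalities are obtained by
adding to $Z_k$ a finite rank operator of norm $o(1)$, because the inverses of the Gram matrices are
bounded. In both cases $W_ke_j\to e_j$ for $1\le j\le N$. It remains to let $N$ tend to infinity
sufficiently slowly with $k$.
\end{proof}

We begin with the similarity result.

\begin{theorem}\label{thm2}
Let $A$ and $B$ be unbounded generators of $C_0$-semigroups $S$ and $T$ on $H$. Let $C\in\LL(H)$ and
$\eps>0$. Then there is $V\in\VV_\eps$ with the following properties:

(i) $Ax+VBV^{-1}x=Cx$ for all $x$ in a dense subspace contained in $D(A)\cap VD(B)$.

(ii) $\sup_n\|\Pi_n(V)\|=\infty$.
\end{theorem}

\begin{proof}
Call $V$ \emph{strict} if $\|V^{\pm1}\|<1+\eps$. In the first two steps, $V$ is strict, $O$ is an open
neighbourhood of $V$ in $\VV_\eps$, and $E\subset H$ is a finite-dimensional subspace.

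{\it Step 1.} Let $e\notin E$ and $C'\in\LL(H)$. We find a strict $V'\in O$ with $V'=V$ on $E$, and
$v\in D(B)$ arbitrarily close to $e$, such that $v$ and $Bv$ are linearly independent modulo $E$, and
\begin{equation}\label{inter}
V'v\in D(A),\qquad AV'v+V'Bv=C'V'v .
\end{equation}

Let $L$ be densely defined and unbounded. On the intersection of $D(L)$ with any open ball, the function
$\|Lx\|$ is unbounded and continuous along segments, so it takes all large values. Applying this to $VB$
and to $C'-A$, we find $v_k\to e$ and $u_k\to Ve$ with
$$\|VBv_k\|=\|(C'-A)u_k\|=:r_k\to\infty .$$
By \eqref{weak}, the unit vectors $VBv_k/r_k$ and $(C'-A)u_k/r_k$ tend weakly to $0$. Apply Lemma
\ref{lem1}, taking for $e_1,\dots,e_r$ a basis of $VE$ together with $Ve$. We get operators $W_k$ which fix
$VE$ pointwise and satisfy $W_kVv_k=u_k$ and $W_kVBv_k=(C'-A)u_k$. For large $k$, the choice $V'=W_kV$,
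$v=v_k$ has all the required properties.

{\it Step 2.} Let $\lambda>0$. We find a strict $V''\in O$ with $V''=V$ on $E$, and an index $n$, such
that $\|\Pi_n(V'')\|\ge e^\lambda$.

Take $V'$ and $v$ from Step 1 with $C'=\lambda I$, and put $u=V'v$. We require that $V''=V'$ on $E$ and
$$V''v=S(\tau)u,\qquad V''\,\frac{T(\tau)v-v}{\tau}=\frac{e^{\lambda\tau}u-S(\tau)u}{\tau}.$$
As $\tau\to0$ these conditions turn into $v\mapsto u$ and $Bv\mapsto\lambda u-Au$, which $V'$ satisfies.
Since $v$ and $Bv$ are independent modulo $E$, for small $\tau$ there is a solution with
$\|V''-V'\|\to0$. It satisfies $T_{V''}(\tau)S(\tau)u=e^{\lambda\tau}u$. Now take $\tau=1/n$ with $n$ large,
and use \eqref{eig}.

{\it Step 3.} Let $(f_j)$ be dense in $H$. Start from $V_0=I$, $E_0=\{0\}$ and $O_0=\VV_\eps$. Given
$V_{j-1}$, $E_{j-1}$ and $O_{j-1}$, apply Step 1 with $C'=C$ to get $V'$ and $v_j$ with
$\|v_j-f_j\|<1/j$. Put $E_j=E_{j-1}+\mathrm{span}\{v_j,Bv_j\}$. Then apply Step 2 to $V'$ and $E_j$, with
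$\lambda=j$, to get $V_j\in O_{j-1}$ and $n_j$. The set $\{V:\|\Pi_{n_j}(V)\|>j\}$ is open and contains
$V_j$. Let $O_j$ be a ball around $V_j$, of radius less than $1/j$, whose closure lies in this set and
in $O_{j-1}$.

The sequence $V_j$ converges to some $V\in\VV_\eps$, which satisfies (ii). As $V=V_j$ on $E_j$, relation
\eqref{inter} holds for $V$, $C$ and every $v_j$. This gives (i) on $V\,\mathrm{span}\{v_j:j\ge1\}$.
\end{proof}

If $S$ and $T$ are quasi-contractive, then $V$ cannot be unitary in Theorem \ref{thm2}. We do not know
whether, in all other cases, there is a unitary $V$ for which the closure of $A+VBV^{-1}$ is a generator
and (ii) holds.

We turn to unitary changes of position. Writing $[v,b]$ for ordered pairs, define
\begin{align*}
G(T)&:=\{[v,Bv+h]:v\in D(B),\ h\in\ker P\},\\
\Gamma(T)&:=\bigl\{\lim_k\,(w_k,y_k):[y_k,w_k]\in G(T),\ y_k\to0\bigr\}\subset\C .
\end{align*}
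The same definitions apply to $S$, and $G(S)$ is the graph of $A$.

\begin{lemma}\label{lem2}
(a) If $T$ is of unbounded type, then there are $[y_k,w_k]\in G(T)$ such that $y_k\to0$, $\|w_k\|=1$ and
$w_k\to0$ weakly.

(b) If $A$ is unbounded, then $\Gamma(S)$ contains a number $\delta$ with $|\delta|=1$.

(c) If $T$ is not associated with a closed form, then $\Gamma(T)$ contains a number $\delta$ with
$|\delta|=1$ and $\re\delta\ge0$.

Parts (a) and (c) also apply to $S$.
\end{lemma}

\begin{proof}
For (a), use \eqref{weak} if $B$ is unbounded. Otherwise take $y_k=0$ and an orthonormal sequence $w_k$ in
$\ker P$.

Let $\Theta(T)=\{(b,v):[v,b]\in G(T),\ \|v\|=1\}$. Suppose that $z_k\in\Theta(T)$ and $|z_k|\to\infty$.
Dividing the corresponding pairs by $|z_k|^{1/2}$, we see that every cluster point of $z_k/|z_k|$ lies in
$\Gamma(T)$. If $A$ is unbounded, then $\Theta(S)$ is unbounded by polarization, and (b) follows.

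For (c), suppose that for some $k\ge1$ we have $|k-z|\le k\,\re(k-z)$ for all $z\in\Theta(T)$. Then
$\ker P\perp D(B)$, as otherwise $\Theta(T)=\C$. So $P$ is orthogonal and $-B$ is $m$-sectorial on $PH$,
whence $T$ is associated with a closed form (\cite{Ka1}, Theorem VI.2.7). Under the hypothesis of (c),
the inequality therefore fails for each $k$ at some $z_k\in\Theta(T)$. This gives
$\re z_k>k-1-|z_k|/k$. Hence $|z_k|\to\infty$ and $\liminf\re z_k/|z_k|\ge0$.
\end{proof}

\begin{definition}\label{def1}
A triple $(U,u,\gamma)\in\UU\times H\times\C$ is \emph{admissible} if $u\in D(A)$, $\|u\|=1$, and there is
$[v,b]\in G(T)$ such that
$$Uv=u,\qquad\gamma=(Au,u)+(b,v).$$
It is \emph{exact} if $b$ can be chosen so that, in addition, $Au+Ub=\gamma u$.
\end{definition}

For $P=I$, exactness means that $u$ is a unit eigenvector of $A+UBU^*$ with eigenvalue $\gamma$.

\begin{theorem}\label{thm3}
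Let $A$ be unbounded, let $T$ be of unbounded type, and let $(U,u,\gamma)$ be admissible.

(a) If $\delta\in\Gamma(S)\cup\Gamma(T)$, then $(U,u,\gamma+\delta)$ is a limit of admissible triples.

(b) $(U,u,\gamma)$ is a limit of exact triples.

(c) $(U,u,\gamma)$ is a limit of admissible triples $(U_k,u_k,\gamma_k)$ such that
$$T_{U_k}(1/n_k)S(1/n_k)u_k=\mu_ku_k,\qquad\text{where }n_k\to\infty\text{ and }\mu_k^{n_k}\to e^\gamma .$$
\end{theorem}

\begin{proof}
Let $[v,b]$ be as in Definition \ref{def1}.

{\it Step 1.} We prove (a) for $0\ne\delta\in\Gamma(T)$; the case of $\Gamma(S)$ is the same. Take
$[y_k,w_k]\in G(T)$ with $y_k\to0$ and $0\ne d_k:=(w_k,y_k)\to\delta$. There are $\lambda_k\in\C$ with
$|\lambda_k|\le1$ and
$$\lambda_k(w_k,v)+|\lambda_k|^2d_k=d_k .$$
Indeed, choose the argument of $\lambda_k$ so that the first term is a non-negative multiple of $d_k$, and
then choose the modulus by continuity. We obtain
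$$(b+\lambda_kw_k,\,v+\lambda_ky_k)=(b,v)+d_k+(b,\lambda_ky_k)\to(b,v)+\delta .$$
After normalization we have $[v_k,b_k]\in G(T)$ with $\|v_k\|=1$, $v_k\to v$ and
$(b_k,v_k)\to(b,v)+\delta$. Lemma \ref{lem1} gives unitaries $W_k\to I$ with $W_kUv_k=u$, and (a) follows.

{\it Step 2.} We make $Au$ and $b$ very long, while hardly changing $u$, $v$ and $\gamma$. Take
$[y_k,w_k]\in G(S)$ and $[y_k',w_k']\in G(T)$ as in Lemma \ref{lem2}(a). Let $R_k\to\infty$ so slowly that
$$R_k^2\|y_k\|,\quad R_k^2\|y_k'\|,\quad R_k(w_k,u),\quad R_k(w_k',v)$$
all tend to $0$. For $s\in[\frac12,2]$ put
$$u_k(s):=\frac{u+sR_ky_k}{\|u+sR_ky_k\|},\qquad
[v_k,b_k]:=\frac{[v+R_ky_k',\ b+R_kw_k']}{\|v+R_ky_k'\|}\in G(T).$$
Then, uniformly in $s$,
\begin{equation}\label{long}
\begin{array}{lll}
u_k(s)\to u,\quad&(Au_k(s),u_k(s))\to(Au,u),\quad&\|R_k^{-1}Au_k(s)-sw_k\|\to0,\\[2pt]
v_k\to v,&(b_k,v_k)\to(b,v),&\|R_k^{-1}b_k-w_k'\|\to0 .
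\end{array}
\end{equation}

{\it Step 3.} We match the lengths of two transversal components. Fix a large $k$, and write
$b_k=Bv_k+h_k$ with $h_k\in\ker P$. For small $\tau\ge0$ put
$$p:=v_k-\tau h_k,\qquad q:=S(\tau)u_k(s).$$
Define $\alpha,\beta\in\C$ and vectors $\xi\perp p$, $\eta\perp q$ by
\begin{equation}\label{dec}
\frac{T(\tau)p-p}{\tau}=\beta p+\|p\|\,\xi,\qquad\frac{q-u_k(s)}{\tau}=\alpha q+\|q\|\,\eta .
\end{equation}
For $\tau=0$ the left-hand sides are replaced by their limits, which are $b_k$ and $Au_k(s)$. The vectors
$u_k(s)$ lie in a fixed two-dimensional subspace of $D(A)$, so all these quantities are jointly continuous
in $s$ and $\tau\ge0$. Put
$$\mu:=\frac{1+\tau\beta}{1-\tau\alpha}.$$

For $\tau=0$ we have $\mu=1$, $\alpha=(Au_k(s),u_k(s))$ and $\beta=(b_k,v_k)$. By \eqref{long},
$$\|\xi\|-|\mu|\,\|\eta\|=R_k(1-s+o(1))\qquad(\tau=0,\ k\to\infty).$$
So for large $k$ the left-hand side is positive at $s=\frac12$ and negative at $s=2$. This remains true
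for small $\tau>0$.

For (b) take $\tau=0$. For (c) take $\tau=1/n_k$, where $n_k\ge k$ is so large that these signs persist,
that $p,q,\alpha,\beta,\xi,\eta$ are within $1/k$ of their values at $\tau=0$ for all $s$, and that
\begin{equation}\label{val}
\bigl|(BT(\tau)v_k+h_k,\,T(\tau)v_k)-(b_k,v_k)\bigr|<1/k .
\end{equation}
In either case, the intermediate value theorem gives $s=s_k$ with $\|\xi\|=|\mu|\,\|\eta\|$. Put
$u_k:=u_k(s_k)$.

{\it Step 4.} Now let $k\to\infty$. We have $\alpha\to(Au,u)$, $\beta\to(b,v)$ and $\mu\to1$. The pairs
$$\Bigl[\frac{U\xi}{\|\xi\|},\ \frac{Up}{\|p\|}\Bigr]\qquad\text{and}\qquad
\Bigl[\frac{-\mu\eta}{\|\xi\|},\ \frac{q}{\|q\|}\Bigr]$$
are orthonormal. By \eqref{long}, their first members tend weakly to $0$ and their second members tend to
$u$. Lemma \ref{lem1} gives unitaries $U_k=W_kU\to U$ with
$$U_kp=\frac{\|p\|}{\|q\|}\,q,\qquad U_k\xi=-\mu\eta .$$

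In case (b) this says that $U_kv_k=u_k$ and $U_kb_k=\beta u_k-\eta$. Since $Au_k=\alpha u_k+\eta$, the
triple $(U_k,u_k,\alpha+\beta)$ is exact, and (b) is proved.

In case (c), \eqref{dec} gives
$$U_kT(\tau)p=\frac{\|p\|}{\|q\|}\Bigl((1+\tau\beta)q-\tau\mu\|q\|\eta\Bigr)
=\frac{\|p\|}{\|q\|}\,\mu\,u_k .$$
Hence $T_{U_k}(\tau)S(\tau)u_k=\mu u_k$, and $\mu^{n_k}\to e^\gamma$. Moreover $T(\tau)p=T(\tau)v_k$, so
$U_k^*u_k=c_kT(\tau)v_k$ with $c_k\to1$. The pair $c_k[T(\tau)v_k,\,BT(\tau)v_k+h_k]$ belongs to $G(T)$. By
\eqref{val}, it makes $(U_k,u_k,\gamma_k)$ admissible with $\gamma_k\to\gamma$.
\end{proof}

To state the main result we need a general notion of an approximation to ``$e^{A+UBU^*}$''. We ask only
that it be continuous in the position, and correct on eigenvectors of the sum.

\begin{definition}\label{def2}
A \emph{scheme} for $S$ and $T$ is a sequence of maps $\Phi_n:\UU\to\LL(H)$, each continuous for the weak
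operator topology of $\LL(H)$, such that $(\Phi_n(U)u,u)\to e^\gamma$ for every exact triple $(U,u,\gamma)$.
\end{definition}

If $S$ and $T$ are quasi-contractive, then $(\Pi_n)$ is a scheme. Indeed, for an exact triple write
$Ub=UBU^*u+h$ with $h\in U\ker P$, and put $x=u-\tau h$. Then
$$S(\tau)T_U(\tau)x=u+\tau(\gamma u-h)+o(\tau)=(1+\tau\gamma)x+o(\tau),$$
and a telescoping sum gives $\Pi_n(U)u\to e^\gamma u$. For two $C_0$-semigroups of contractions, the same
argument applies to symmetrized products, to products of resolvents, and to the exponentials of sums of
Yosida approximants. Subsequences and Ces\`aro means of schemes are again schemes.

\begin{theorem}\label{thm4}
Let $S(t)=e^{tA}$ be a $C_0$-semigroup on $H$ with unbounded generator, and let $T(t)=e^{tB}P$ be of
unbounded type. Consider the following statements.

(i) Both $S$ and $T$ are associated with closed forms.

(ii) $(S(t/n)T_U(t/n))^n$ converges strongly for every unitary $U$ and every $t>0$.

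(iii) $(S(1/n)T_U(1/n))^n$ converges in the weak operator topology for every unitary $U$.

(iv) There is a scheme which converges in the weak operator topology at every unitary $U$.

(v) Statement (i) holds, and at least one of $A$, $B$ has compact resolvent.

(vi) $(S(t/n)T_U(t/n))^n$ converges in operator norm for every unitary $U$ and every $t>0$.

(vii) There is a scheme which converges in operator norm at every unitary $U$.

Then (i) $\Leftrightarrow$ (ii) $\Leftrightarrow$ (iii) $\Leftrightarrow$ (iv), and
(v) $\Leftrightarrow$ (vi) $\Leftrightarrow$ (vii).
\end{theorem}

\begin{proof}
The implication (i) $\Rightarrow$ (ii) is Theorem \ref{thm1}(b), and (ii) $\Rightarrow$ (iii) is trivial.
Under (i) the sequence $(\Pi_n)$ is a scheme, so (i) $\Rightarrow$ (iv) as well.

For the converse implications, let $(\Phi_n)$ be either $(\Pi_n)$ or a scheme. We shall use the following
property.

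\medskip
\noindent$(*)$ \emph{Let $(U,u,\gamma)$ be admissible and $\delta\in\Gamma(S)\cup\Gamma(T)$. Let
$\gamma'=\gamma$ or $\gamma'=\gamma+\delta$. Then there are admissible triples
$(U_k,u_k,\gamma_k)\to(U,u,\gamma')$, indices $n_k\to\infty$ and vectors $x_k\to u$ such that
$(\Phi_{n_k}(U_k)x_k,x_k)\to e^{\gamma'}$.}
\medskip

By Theorem \ref{thm3}(a) and a diagonal argument, it is enough to check this for $\gamma'=\gamma$. For a
scheme, use Theorem \ref{thm3}(b), take $x_k=u_k$, and choose $n_k$ large. For $(\Pi_n)$, use Theorem
\ref{thm3}(c) and \eqref{eig}, with $x_k=S(1/n_k)u_k$.

{\it Proof of (iii) $\Rightarrow$ (i) and (iv) $\Rightarrow$ (i).} Suppose that $\Phi_n(U)$ converges
weakly for every $U$, and that (i) fails. By Lemma \ref{lem2}(c) there is
$\delta\in\Gamma(S)\cup\Gamma(T)$ with $|\delta|=1$ and $\re\delta\ge0$. In particular $e^\delta\ne1$.
Admissible triples exist because $P\neq0$, so we can fix a real $c$ such that
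$$Y_0:=\{[U,u]:(U,u,\gamma)\text{ is admissible for some }\gamma\text{ with }\re\gamma>c\}$$
is not empty. Let $Y$ be its closure in the complete metric space $\UU\times H$. Fix $\eps>0$ with
$2\eps<e^c|e^\delta-1|$.

For $N\ge1$ let $Y_N$ be the set of $[U,u]\in Y$ such that
$$\|\Phi_n(U)\|\le N\quad\text{and}\quad|(\Phi_n(U)u,u)-(\Phi_N(U)u,u)|\le\eps\qquad\text{for all }n\ge N.$$
These sets are closed, and they cover $Y$ by the uniform boundedness principle. By Baire's theorem, some
$Y_N$ contains a non-empty, relatively open subset $O$ of $Y$. Choose $[U,u]\in O\cap Y_0$, and a
corresponding $\gamma$ with $\re\gamma>c$.

Apply $(*)$ with $\gamma'=\gamma$ and with $\gamma'=\gamma+\delta$. In both cases $\re\gamma'>c$, so
$[U_k,u_k]\in O$ for large $k$. The bound $\|\Phi_{n_k}(U_k)\|\le N$ allows us to replace $x_k$ by $u_k$
in $(*)$. Letting $k\to\infty$ we obtain
\begin{equation}\label{two}
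|e^{\gamma}-(\Phi_N(U)u,u)|\le\eps,\qquad|e^{\gamma+\delta}-(\Phi_N(U)u,u)|\le\eps .
\end{equation}
Hence $e^c|e^\delta-1|\le2\eps$, a contradiction.

{\it Proof of (vi) $\Rightarrow$ (vii) $\Rightarrow$ (v).} If (vi) holds, then so does (i), and $(\Pi_n)$
is the required scheme. Now let $(\Phi_n)$ be a scheme as in (vii). Then (i) holds by the first part.
Suppose that neither resolvent is compact. Then there are unit vectors $u^j\in D(A)$ and $v^j\in D(B)$,
tending weakly to $0$, and a constant $M$, such that $\|Au^j\|+\|Bv^j\|\le M$. Take $\delta$ from Lemma
\ref{lem2}(b), and fix $\eps>0$ with $2\eps<e^{-M}|e^\delta-1|$.

The sets $\{U\in\UU:\|\Phi_n(U)-\Phi_N(U)\|\le\eps\text{ for all }n\ge N\}$ are closed and cover $\UU$. So
one of them contains a non-empty open set $O$. Let $U_0\in O$. Lemma \ref{lem1} with $r=0$ gives unitaries
$W_j\to I$ with $W_jU_0v^j=u^j$. Thus there is an admissible triple $(U,u,\gamma)$ with $U\in O$ and
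$|\gamma|\le M$. Property $(*)$ again yields \eqref{two}. Hence $e^{-M}|e^\delta-1|\le2\eps$, a
contradiction.

{\it Proof of (v) $\Rightarrow$ (vi).} This is Theorem \ref{thm1}(c) when $P=I$. We give an argument
which also covers degenerate $T$. We may assume that $U=I$ and, after rescaling, that both semigroups are
contractive. Let $R\in\{S,T\}$ be a semigroup whose generator has compact resolvent, and let $a$ be its
form. The domain of $a$ is compactly embedded in $H$ (\cite{Ka1}, Theorem VI.3.3). Put $\tau=t/n$ and
$F=S(\tau)T(\tau)$. By Theorem \ref{thm1}(b), $F^n$ converges strongly. Its limit is compact, since it maps
$H$ boundedly into the domain of the sum of the forms. It therefore suffices to show that
$\|F^nx_n\|\to0$ whenever $\|x_n\|\le1$ and $x_n\to0$ weakly, with $n$ running through any subsequence.

Apply the $2n$ factors of $F^n$ to $x_n$ one after another. Among the last $\lceil n/2\rceil$ factors
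$R(\tau)$ there is one which decreases the squared norm by at most $2/n$. If $w$ is the vector it acts on,
then
$$2\int_0^\tau\re a(R(s)w,R(s)w)\,ds\le\|w\|^2-\|R(\tau)w\|^2\le2\tau/t .$$
So for some $s\in(0,\tau)$ the vector $z_n:=R(s)w$ satisfies $\re a(z_n,z_n)\le1/t$. Hence the $z_n$ lie in
a compact set. Also $\|F^nx_n\|\le\|z_n\|$.

We have $z_n=L_nF^jx_n$, where $\lfloor n/2\rfloor\le j<n$, and $L_n$ is $T(s)$ or $S(s)T(\tau)$. Pass to a
subsequence along which $j\tau$ converges; its limit is at least $t/2$. Then $(F^j)^*L_n^*$ converges
strongly, by Theorem \ref{thm1}(b) for the adjoint forms. Thus $z_n\to0$ weakly, and so in norm. This
completes the proof.
\end{proof}

Taking $T=S$, we get an intrinsic description of closed forms: an unbounded generator comes from a closed
sectorial form exactly when Trotter's formula converges for it and each of its own unitary conjugates.

Taking $B=0$, we recover the characterization in \cite{Ma}, with all orthogonal projections replaced by
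the unitary conjugates of a single one, which may be any non-zero orthogonal projection with
infinite-dimensional kernel. Likewise, if $P$ is a non-orthogonal projection with infinite-dimensional
kernel, then for \emph{every} unbounded generator $A$ the formula fails for some $UPU^*$.

For contraction semigroups the cases excluded from Theorem \ref{thm4} are elementary, and we obtain a
complete list.

\begin{corollary}\label{cor1}
Let $S(t)=e^{tA}$ and $T(t)=e^{tB}P$ be contractive. Then $(S(t/n)T_U(t/n))^n$ converges strongly for all
unitary $U$ and all $t>0$ if and only if one of the following holds:

(i) $A$ is bounded.

(ii) $P=0$, or $B$ is bounded and $\dim\ker P<\infty$.

(iii) Both $S$ and $T$ are associated with closed forms.

In particular, the conjecture of \cite{AU} is true for an orthogonal projection $P$ precisely when $P=0$ or
$\dim\ker P<\infty$.
\end{corollary}

\begin{proof}
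By Theorem \ref{thm4}, only the sufficiency of (i) and (ii) remains, and we may assume that $U=I$. The
projection $P$ is orthogonal. The contractions $K(\tau)=T(\tau)S(\tau)|_{PH}$ have derivative $B+PA$ on
$D(A)\cap D(B)$ at $\tau=0$, and
$$(S(\tau)T(\tau))^n=S(\tau)K(\tau)^{n-1}T(\tau).$$
By Chernoff's product formula (\cite{EN}, Theorem III.5.2), it suffices to show that $B+PA$ is a generator
on $PH$. In case (i) this is clear.

In case (ii) it follows from the lemma of Stenger and Nudelman \cite{St,Nu}, whose proof we recall. The
operator $PA$ is dissipative on $D(A)\cap PH$. For $0\ne h\in\ker P$ we have $\re((I-A)^{-1}h,h)>0$. So
$(I-P)(I-A)^{-1}$ is injective, hence bijective, on the finite-dimensional space $\ker P$. Given
$f\in PH$, we can therefore choose $h\in\ker P$ such that $x=(I-A)^{-1}(f+h)$ lies in $PH$, and then
$x-PAx=f$. Thus $PA$ is $m$-dissipative on $PH$, and $B$ is a bounded perturbation of it.

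For the last assertion, take $B=0$. If $P\neq0$ and $\dim\ker P=\infty$, then (i)--(iii) all fail for any
unbounded skew-adjoint $A$, so the formula fails for $P$ and a unitary conjugate of $A$.
\end{proof}

\end{document}
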